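# Uniqueness without injectivity for dynamic inverse problems with optimal transport regularization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bredies and Fanzon proved that their transport-regularized Tikhonov functional has a minimizer, which is unique if the forward operator is injective on measures at almost every time. This hypothesis excludes the undersampled measurements for which the method was designed. For smooth measurement kernels on a convex or $C^2$ domain, we replace it by a bracket condition that operators of finite rank can satisfy. Under this condition the minimizer is unique for all data outside a $\sigma$-porous Haar null set, simultaneously for all regularization weights. The operators need only be measurable in time. In dimension $d$, measuring $d$ fixed Fourier coefficients can suffice, and fewer never do. The exceptional set of data cannot be removed.

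## 1. Setting and results

### 1.1 The problem

Let $\Omega\subset\mathbb R^d$ be a bounded domain. We use the hypotheses of [1] and disregard null sets of times.

**(H)** $H_t$, $t\in[0,1]$, are real Hilbert spaces. There are a Banach space $D$ and uniformly bounded linear maps $i_t:D\to H_t$ with dense range such that $t\mapsto\langle i_t\varphi,i_t\psi\rangle$ is measurable for all $\varphi,\psi\in D$.

A section $t\mapsto f_t\in H_t$ is *strongly measurable* if it is an a.e. limit of sections $i_ts_n(t)$, where the $s_n$ are simple functions. The square-integrable strongly measurable sections form a Hilbert space $\mathcal H$.

**(K)** $K_t:H_t\to C(\overline\Omega)$ are uniformly bounded linear maps, and $t\mapsto K_t^*\nu$ is strongly measurable for every $\nu\in\mathcal M(\overline\Omega)$.

Fix $\delta\in(0,\infty]$ and put $\kappa=\delta^{-2}$. Let $\mathcal C$ be the convex cone of triples $u=(\rho,v\rho,g\rho)$, where $\rho$ is a finite positive measure on $(0,1)\times\overline\Omega$ and
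$$\partial_t\rho+\operatorname{div}(v\rho)=g\rho\ \text{ with no boundary flux},\qquad B(u):=\frac12\int(|v|^2+\delta^2g^2)\,d\rho<\infty .$$
For $\delta=\infty$ one requires $g=0$. The energy $B$ is convex and one-homogeneous. Each such $\rho$ equals $dt\otimes\rho_t$ with $\rho_t$ narrowly continuous [1, §2]. For $f\in\mathcal H$ and $\alpha,\beta>0$, one minimizes
$$J(u)=\frac12\int_0^1\|K_t^*\rho_t-f_t\|_{H_t}^2\,dt+\alpha B(u)+\beta\|\rho\|,\qquad u\in\mathcal C .$$

In the MRI model of [1, §5], one is given sampling measures $\sigma_t$ and complex coil sensitivities $c=(c_1,\dots,c_{n_c})$, and
$$H_t=L^2_{\sigma_t}(\mathbb R^d;\mathbb C^{n_c}),\qquad K_t^*\nu=(\widehat{c_j\nu})_j .$$
The $\sigma_t$ are positive, weakly* measurable in $t$, and of uniformly bounded mass. Then (H) and (K) hold by [1, Lemma 5.4], whose proof does not use $d=2$.

### 1.2 Previous results

The main theorem of Bredies and Fanzon [1, Theorems 1.3 and 4.4] states that **$J$ has a minimizer, which is unique if $K_t^*$ is injective for a.e. $t$**. If $f^n\to f$, minimizers for $f^n$ converge along subsequences to minimizers for $f$ [1, Theorem 4.7].

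For MRI they obtain uniqueness when $c$ vanishes nowhere and $\operatorname{supp}\sigma_t$ has nonempty interior [1, Theorem 5.1]. This covers neither of their sampling examples, a moving line and finitely many moving points [1, Examples 5.2 and 5.3].

Later representer theorems give a sparse minimizer for finite-dimensional data, but not uniqueness [2, 3, 4]. Abstract results give uniqueness under nondegeneracy assumptions on the optimal dual variable [5, 6]. In [5], verifying these assumptions for the dynamic problem is left to future work. To my knowledge, no earlier theorem gives uniqueness for typical data from a condition on a noninjective forward operator.

### 1.3 New results

We add one assumption, which requires no regularity in time.

**(S)** $\Omega$ is convex or of class $C^2$, and $\sup_t\|K_t\|_{H_t\to C^s(\overline\Omega)}<\infty$ for every $s\in\mathbb N$.

Define
$$\Gamma(\varphi,\psi)=\nabla\varphi\cdot\nabla\psi+\kappa\varphi\psi,\qquad V_t=K_t(H_t).$$
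Let $\mathcal A_t$ be the linear span of all functions
$$k_0,\quad\Gamma(k_1,k_0),\quad\Gamma(k_2,\Gamma(k_1,k_0)),\ \dots\qquad(k_i\in V_t).$$
By Hahn–Banach, the injectivity hypothesis of [1] says that $V_t$ is dense in $C(\overline\Omega)$. We replace it by the following condition.

**(B)** $\mathcal A_t$ is dense in $C(\overline\Omega)$ for a.e. $t$.

A set $E\subset\mathcal H$ is *porous* if, for some $a>0$, every ball of sufficiently small radius $r$ centred in $E$ contains a ball of radius $ar$ disjoint from $E$.

**Theorem 1.** Assume (H), (K) and (S). There is a set $\mathcal N\subset\mathcal H$, independent of $\alpha$ and $\beta$, with the following properties.

1. $\mathcal N$ is a countable union of closed porous sets, so its complement is a dense $G_\delta$. It is also Haar null: for every $\varepsilon>0$ there is a random $\omega\in\mathcal H$, with compactly supported law and $\|\omega\|\le\varepsilon$, such that $\mathbb P(f+\omega\in\mathcal N)=0$ for every $f\in\mathcal H$.
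2. If $f\notin\mathcal N$ and $\alpha,\beta>0$, then for any two minimizers of $J$, the measure $\rho_t-\rho_t'$ annihilates $\mathcal A_t$ for a.e. $t$.
3. If (B) holds, then **$J$ has exactly one minimizer $u$ for every $f\notin\mathcal N$ and all $\alpha,\beta>0$**. For such $f$ and any $f^n\to f$, every sequence of minimizers for $f^n$ converges weakly* to $u$, and $\rho^n_t\to\rho_t$ narrowly for every $t$.

We next verify (B) for undersampled MRI. Let $\Xi\subset\mathbb R^d$ be finite and nonempty, and let $\mathbb Z\Xi$ be the group it generates. Two distinct points $x,y$ are *aliased* if $\xi\cdot(x-y)\in2\pi\mathbb Z$ for all $\xi\in\Xi$. Call $\Xi$ *nonresonant* if $0\notin\Xi$ and $\xi\cdot\eta\ne\kappa$ for all $\xi\in\Xi$ and $\eta\in\mathbb Z\Xi\setminus\{0\}$.

**Theorem 2.** In the MRI model, let $\Omega$ be convex or $C^2$, let the coils be smooth on $\overline\Omega$, and let the sets $S_t=\operatorname{supp}\sigma_t$ be uniformly bounded. Then (S) holds. Condition (B) holds if at a.e. time one of the following is true.

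- **(a) One line.** $S_t$ contains a segment through a point $\xi_0$ with direction $\theta\neq0$, the vector $c$ vanishes nowhere on $\overline\Omega$, and $x\mapsto(\theta\cdot x,\ c(x)e^{-i\xi_0\cdot x})$ is injective on $\overline\Omega$.
- **(b) Finitely many frequencies.** $c_1=1$ on $\overline\Omega$, and $S_t$ contains a nonresonant set that aliases no two points of $\overline\Omega$.
- **(c) One frequency.** The complex span of the coils contains $1,x_1,\dots,x_d$ on $\overline\Omega$, and $S_t$ contains a nonzero point.
- **(d) Two spokes.** $d=2$, $c_1=1$ on $\overline\Omega$, and $S_t$ contains two nonparallel segments through $0$, which are not perpendicular if $\delta=\infty$.

When $S_t$ is a segment, (a) asks only that the vectors $K_t^*\delta_x$ be nonzero and distinct. It covers the moving line of [1, Example 5.2] whenever one coil is positive.

Lebesgue-almost every tuple of frequencies is nonresonant. There is no aliasing for a basis with $|\xi_j|\operatorname{diam}\Omega<2\pi$, nor for almost every $(d+1)$-tuple. So in the plane, one coil and the same two Fourier coefficients at all times can give generic uniqueness.

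**Theorem 3 (sharpness).** Assume (H), (K), (S), with $H_t,i_t,K_t$ independent of $t$. Fix $\alpha,\beta>0$.

- **(a)** If $1\in V$ and $K^*$ is not injective, some datum has several minimizers.
- **(b)** Use one coil equal to $1$ and sample a finite set $\Xi$. If two points of $\Omega$ are aliased, uniqueness fails on a nonempty open set of data. This always happens if $\#\Xi<d$.
- **(c)** Let $\delta=\infty$ and $K^*\nu=(\nu(\overline\Omega),\int x\,d\nu)$. Uniqueness fails on a nonempty open set of data, although $K^*$ distinguishes weighted Dirac masses.

Apply (a) to $\Xi\cup\{0\}$, with $\Xi$ as in Theorem 2(b). This shows that $\mathcal N$ cannot be omitted from Theorem 1(3). By (b), condition (B) is also necessary for generic uniqueness under fixed nonresonant sampling, except possibly when every aliased pair involves a boundary point. By (c), it cannot be replaced in general by separation of points.

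These results concern uniqueness of the regularized reconstruction. They do not assert that the data identify the ground truth. Sampling a single spoke with a constant coil in dimension $d\ge2$ is not covered.

### 1.4 Method and credit

Let $\nu=\rho-\rho'$ be a difference of minimizers and suppose that $\langle\nu_t,\varphi\rangle=0$. Differentiating twice shows that $\langle\nu_t,\Gamma(K_tf_t,\varphi)\rangle$ is bounded, up to a reaction force at $\partial\Omega$. Generic $L^2$ data contain large oscillating bursts, and these force $\langle\nu_t,\Gamma(k,\varphi)\rangle=0$ for $k\in V_t$.

There are two obstacles. The boundary reaction might absorb the bursts; §3 rules this out. Also, $\varphi$ depends only measurably on $t$ and cannot be differentiated; §4 handles this.

Iterated brackets of this type occur in the observability theory of gradient systems [7]; see [8] for observability of ensembles. The induction is inspired by Norris's lemma [9]. Noise restores uniqueness in mean field games by a different mechanism [10]. We also use the infinite convolution argument from the theory of prevalence [11], penalization as in Brezis–Stampacchia [12], and a vertex argument as in Beck–Fiala [13].

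## 2. Optimality and particles

In §§2–3 assume
$$\|f\|\le M,\qquad \alpha,\beta\in[1/M,M].\tag{1}$$
Constants $C$ depend only on $M,\Omega,\delta$ and the bounds in (S).

A map into the separable space $C^s(\overline\Omega)$ is strongly measurable once its point evaluations are measurable. This applies to $t\mapsto K_tq_t$ for $q\in\mathcal H$, because $K_tq_t(x)=\langle q_t,K_t^*\delta_x\rangle$.

Given $u\in\mathcal C$, set
$$W_t=\alpha^{-1}\big(\beta+K_t(K_t^*\rho_t-f_t)\big),\qquad A(\tilde u)=B(\tilde u)+\int_0^1\langle\tilde\rho_t,W_t\rangle\,dt .$$
Expanding the square gives
$$J(\tilde u)-J(u)=\alpha\big(A(\tilde u)-A(u)\big)+\tfrac12\|K^*\tilde\rho-K^*\rho\|_{\mathcal H}^2.\tag{2}$$
Apply this to $u+s(\tilde u-u)$ and let $s\downarrow0$. Since $A$ is convex and one-homogeneous, we obtain
$$u\text{ minimizes }J\iff A\ge0\text{ on }\mathcal C\ \text{ and }\ A(u)=0.\tag{3}$$
Adding the instances of (2) for minimizers $u,u'$ with data $f,f'$ gives
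$$\|K^*\rho-K^*\rho'\|_{\mathcal H}\le\|f-f'\|.\tag{4}$$
In particular, all minimizers for the same datum share $K^*\rho$ and $W$.

From now on $u$ is a minimizer. The inequality $J(u)\le J(0)$ bounds $\|\rho\|$ and $B(u)$. Hence
$$\sup_t\rho_t(\overline\Omega)\le\|\rho\|+\int|g|\,d\rho\le C,\qquad \|W\|_{L^2(0,1;C^2)}\le C.\tag{5}$$

A *particle* is a pair $(h,\gamma)$ such that $h\ge0$ is absolutely continuous on $[0,1]$, $\gamma:\{h>0\}\to\overline\Omega$ is locally absolutely continuous, and $\int_{\{h>0\}}(h|\dot\gamma|^2+\dot h^2/h)<\infty$. If $\delta=\infty$, we require $h$ to be constant. By the chain rule, $dt\otimes(h,h\dot\gamma,\dot h)\delta_{\gamma}$ belongs to $\mathcal C$. Its action is $A(h,\gamma)=\int_0^1\mathcal L$, where
$$\mathcal L=\tfrac12h|\dot\gamma|^2+\tfrac{\delta^2}2\dot h^2/h+hW_t(\gamma)\quad\text{on }\{h>0\},$$
and $\mathcal L=0$ elsewhere.

We use the superposition principle of Bredies, Carioni and Fanzon [2, Theorem 1.1]. For every $u\in\mathcal C$, it provides a finite positive measure $\pi$ on particles solving $\dot h=g(t,\gamma)h$ and, on $\{h>0\}$, $\dot\gamma=v(t,\gamma)$, such that
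$$\rho_t=\int h(t)\,\delta_{\gamma(t)}\,d\pi\qquad\text{for every }t.\tag{6}$$
By Fubini, $\int A(h,\gamma)\,d\pi=A(u)=0$. By (3), $\pi$-almost every particle therefore has zero action.

## 3. The acceleration of a minimizer

For an interval $I\subset[0,1]$, let $I'$ be its middle half, and put
$$[W]_I=\sup_{s,t\in I}\Big\|\int_s^tW_\tau\,d\tau\Big\|_{C^2}.$$
This quantity can be small for large $W$ if $W$ oscillates quickly.

**Lemma 4.** A nonzero particle of zero action has $h(0)>0$. After normalizing $h(0)=1$, we have $h,\gamma\in H^2(0,1)$ and
$$C^{-1}\le h\le C,\qquad|\dot h|+|\dot\gamma|\le C,\qquad|\ddot h-\kappa hW_t(\gamma)|\le C .$$
The reaction $\lambda=\frac d{dt}(h\dot\gamma)-h\nabla W_t(\gamma)$ satisfies $\|\lambda\|_{L^2}\le C$ and, for every interval $I$,
$$\int_{I'}|\lambda|\,dt\le C\big(|I|+[W]_I\big).\tag{7}$$

**Proof.** *Step 1: the mass.* Suppose $\delta<\infty$. By (3), the particle minimizes $A$. The variation $he^{s\theta}$, with $\theta\in C^1[0,1]$, gives $\int(\theta\mathcal L+\delta^2\dot h\dot\theta)=0$. Thus
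$$\delta^2\dot h(t)=\int_0^t\mathcal L=-\int_t^1\mathcal L.\tag{8}$$
Replace the particle on $[0,t]$ by its constant state at time $t$. Minimality and (5) give $\int_0^t\mathcal L\le Ch(t)$. In the same way, $\int_t^1\mathcal L\le Ch(t)$. Hence $|\dot h|\le Ch$, which is trivially true also for $\delta=\infty$.

Gronwall's inequality gives $h(0)>0$ and the bounds on $h$ and $\dot h$. Zero action then gives $\|\dot\gamma\|_{L^2}\le C$.

*Step 2: varying the path.* Put $P=h\dot\gamma$ and $F=h\nabla W_t(\gamma)$. Then $\|F\|_{L^2}\le C$, and $\lambda=\dot P-F$ is a distribution. If $\zeta\in H^1_0$ and $\gamma+s\zeta$ stays in $\overline\Omega$ for all small $s>0$, minimality gives
$$\langle\lambda,\zeta\rangle=-\int(P\cdot\dot\zeta+F\cdot\zeta)\le0.\tag{9}$$
For $I=[t_0,t_1]$ put $G(t)=\int_{t_0}^tF$ and $U_t=\int_{t_0}^tW_s\,ds$. Integration by parts yields
$$G(t)=h(t)\nabla U_t(\gamma(t))-\int_{t_0}^t\big(\dot h\,\nabla U_s(\gamma)+\nabla^2U_s(\gamma)P\big)\,ds .$$
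Therefore
$$\sup_I|G|\le C[W]_I.\tag{10}$$

*Step 3: convex $\Omega$.* By (9), $\gamma$ is the unique minimizer of $Q(y)=\int_0^1(\frac12h|\dot y|^2+F\cdot y)$ among $\overline\Omega$-valued paths with its endpoints. Let $y_\varepsilon$ minimize
$$Q(y)+\frac1{2\varepsilon}\int_0^1\operatorname{dist}(y,\overline\Omega)^2\quad\text{on }\gamma+H_0^1 .$$
Comparison with $\gamma$ and lower semicontinuity give $y_\varepsilon\rightharpoonup\gamma$ in $H^1$. With $\Pi$ the projection onto $\overline\Omega$, the Euler–Lagrange equation is
$$\tfrac d{dt}(h\dot y_\varepsilon)=F+\lambda_\varepsilon,\qquad\lambda_\varepsilon=(y_\varepsilon-\Pi y_\varepsilon)/\varepsilon\in H_0^1 .$$
Since $\Pi$ is 1-Lipschitz, $\dot\lambda_\varepsilon\cdot\dot y_\varepsilon\ge0$. Testing with $\lambda_\varepsilon$ gives $\|\lambda_\varepsilon\|_{L^2}\le\|F\|_{L^2}$. In the limit, $\|\lambda\|_{L^2}\le C$. Hence $\|P\|_{H^1}\le C$ and $|\dot\gamma|\le C$.

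Now replace $\gamma$ on $I$ by the chord $y$ with the same endpoints, parametrized so that $h\dot y=p$ is constant. Using (9) with $\zeta=y-\gamma$ and $\int_Ip\cdot\dot\zeta=0$, we get
$$\int_I\frac{|P-p|^2}h\le\int_I\frac{G\cdot(P-p)}h .$$
By (10), it follows that $\|P-p-G\|_{L^2(I)}\le C[W]_I|I|^{1/2}$.

Next take $\zeta=\chi(x-\gamma)$ in (9), with $\chi\ge0$ a test function. This shows that, for a.e. $t$, $\lambda\cdot(x-\gamma)\le0$ for all $x\in\overline\Omega$. If $\Omega$ contains the ball of radius $r_0$ about $x_*$, then $r_0|\lambda|\le\lambda\cdot(\gamma-x_*)$.

Choose a cutoff $0\le\chi\le1$ supported in $I$, equal to $1$ on $I'$, with $|\dot\chi|\le C/|I|$. Since $\lambda=\frac d{dt}(P-p-G)$ on $I$,
$$r_0\int_{I'}|\lambda|\le-\int_I(P-p-G)\cdot\tfrac d{dt}\big(\chi(\gamma-x_*)\big)\le C[W]_I .$$

*Step 4: $C^2$ domains.* Write $\Omega=\{b<0\}$ and $\partial\Omega=\{b=0\}$, with $b\in C^2$ and $|\nabla b|=1$ on $\partial\Omega$. Put $n=\nabla b(\gamma)$ and $Z=\{t\in(0,1):b(\gamma(t))=0\}$.

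Let $\zeta\in H^1$ have compact support in $(0,1)$ and satisfy $\zeta\cdot n\le0$ on $Z$. Take $\eta>0$ and a cutoff $\chi$ equal to $1$ on $\operatorname{supp}\zeta$. By Taylor's formula, $\gamma+s\chi(\zeta-\eta n)$ stays in $\overline\Omega$ for small $s>0$. Letting $\eta\downarrow0$ in (9) gives $\langle\lambda,\zeta\rangle\le0$.

Thus $\theta\mapsto\langle\lambda,\theta n\rangle$ is a positive Radon measure $\ell$ carried by $Z$. Moreover, $\lambda$ annihilates every field $\zeta-(\zeta\cdot n)n$, so $\lambda=n\ell$. Consequently $q=P\cdot n=h\frac d{dt}b(\gamma)$ is locally of bounded variation, and
$$\dot q=\ell+F\cdot n+P\cdot\dot n .$$
At each $t\in Z$ the function $b(\gamma)$ has a maximum, so $q(t^-)\ge0\ge q(t^+)$. For $s\le t$ in $Z$, we obtain
$$\ell([s,t])\le\Big|\int_s^tF\cdot n\Big|+C\int_s^t|\dot\gamma|^2.\tag{11}$$
Apply this to the first and last points of $Z$ in an arbitrary compact subinterval of $(0,1)$. It follows that $\ell\le C(|F|+|\dot\gamma|^2)\,dt$. This gives, in turn, $\|P\|_{W^{1,1}}\le C$, $|\dot\gamma|\le C$ and $\|\lambda\|_{L^2}\le C$. Integrating the first term of (11) by parts and using (10) proves (7).

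In both cases, the estimate for $\ddot h$ follows by differentiating (8), and is trivial if $\delta=\infty$. ∎

We discard zero particles and absorb $h(0)$ into $\pi$. Then $h(0)=1$ in (6), and $\pi$ has total mass $\rho_0(\overline\Omega)\le C$.

**Proposition 5.** For each minimizer there is a function $\Lambda\ge0$ with
$$\int_{I'}\Lambda\le C(|I|+[W]_I)\quad\text{for every interval }I,$$
such that for every $\varphi\in C^2(\overline\Omega)$, the function $y(t)=\langle\rho_t,\varphi\rangle$ satisfies
$$\|y\|_{H^2}\le C\|\varphi\|_{C^2},\qquad|\ddot y-\langle\rho_t,\Gamma(W_t,\varphi)\rangle|\le\Lambda\|\varphi\|_{C^2}\quad\text{a.e.}$$

**Proof.** For each particle,
$$\tfrac{d^2}{dt^2}\big(h\varphi(\gamma)\big)=\ddot h\,\varphi+\dot P\cdot\nabla\varphi+\dot h\,\dot\gamma\cdot\nabla\varphi+P\cdot\nabla^2\varphi\,\dot\gamma .$$
By Lemma 4, this differs from $h\,\Gamma(W_t,\varphi)(\gamma)$ by at most $C(1+|\lambda|)\|\varphi\|_{C^2}$. The derivatives are jointly measurable in time and particle, being limits of difference quotients. Integrate against $\pi$, set $\Lambda=C\int(1+|\lambda|)\,d\pi$, and use (5) and Lemma 4. ∎

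## 4. Differentiating a relation with measurable coefficients

**Lemma 6.** Let $I$ be a bounded interval, and let $a_j\in L^2(I)$ satisfy $\sum_{j\ge1}j^4\|a_j\|_{L^2}<\infty$. There are $\psi_n\in C_c^\infty(I)$ and $\varepsilon_n\to0$ such that
$$|\psi_n|\le1,\qquad\int\psi_n^2\ge\frac{|I|}4,\qquad\sup_{s,t}\Big|\int_s^t\psi_n\Big|\to0,$$
and
$$\Big|\int_I\psi_n\sum_ja_j\ddot y_j\Big|\le\varepsilon_n$$
for every sequence $(y_j)$ with $\|y_j\|_{H^2(I)}\le1$ and $\sum_ja_jy_j=0$ a.e.

**Proof.** Fix $\chi\in C_c^\infty(0,1)$ with $|\chi|\le1$, $\int\chi=0$ and $\int\chi^2\ge\frac12$. Divide $I$ into $n$ equal cells, and let $\chi_i$ be $\chi$ rescaled to the $i$th cell. Let $\bar a_j$ be the cellwise average of $a_j$. Dominated convergence gives
$$\tau_n:=\sum_jj^4\|a_j-\bar a_j\|_{L^2}\to0 .$$

For $m\ge2$, let $Y_m$ be the space of continuous piecewise linear functions on $m$ equally spaced nodes. Put $Y_0=Y_1=\{0\}$. Then $\dim Y_m\le m$ and
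$$\operatorname{dist}_{L^2}(y,Y_m)\le C_I(m+1)^{-2}\|y\|_{H^2}.$$
Set $m_j=\lfloor n/(4j^2)\rfloor$, so that $\sum_jm_j<n/2$. Consider functions $\psi=\sum_is_i\chi_i$, with $s\in[-1,1]^n$, satisfying
$$\int\ddot\psi\,(\bar a_j-a_j)\,p=0\qquad\text{for all }j\text{ and all }p\in Y_{m_j}.\tag{12}$$
These are fewer than $n/2$ homogeneous linear conditions on $s$. A vertex of the resulting nonempty polytope has at least $n/2$ coordinates equal to $\pm1$. Let $\psi_n$ correspond to such a vertex. The first three properties follow.

Choose $p_j\in Y_{m_j}$ with $\|y_j-p_j\|_{L^2}\le C_Ij^4n^{-2}$. Integrate by parts on each cell, and then use $\sum a_jy_j=0$ and (12):
$$\int\psi_n\sum_j\bar a_j\ddot y_j=\int\ddot\psi_n\sum_j\bar a_jy_j=\sum_j\int\ddot\psi_n(\bar a_j-a_j)(y_j-p_j).$$
Since $|\ddot\psi_n|\le C_In^2$, the absolute value is at most $C_I\tau_n$. Replacing $\bar a_j$ by $a_j$ on the left changes it by at most $\tau_n$. ∎

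## 5. Proof of Theorem 1

### 5.1 The exceptional set

Choose a dense sequence $(x_l)$ in $\overline\Omega$. Let $q^l_t$ be a fixed positive multiple of $K_t^*\delta_{x_l}$, chosen so that $\|q_t^l\|\le1$. Put $k_t^l=K_tq_t^l$.

A vector orthogonal to all $q_t^l$ lies in $\ker K_t$. Hence the span of the $k_t^l$ is dense in $V_t$ in every $C^s$ norm.

Let $\Phi$ be the smallest family of time-dependent functions that contains all $k^l$ and is closed under $\phi\mapsto\Gamma(k^l,\phi)$. This family is countable, and its members are bounded measurable maps into every $C^s(\overline\Omega)$. A measure that annihilates $\phi_t$ for all $\phi\in\Phi$ annihilates $\mathcal A_t$.

Fix a countable base of $C(\overline\Omega)$. For $\phi\in\Phi$ and $l\in\mathbb N$, consider all sets of positive measure of the form
$$T=\{t\in(s_1,s_2):\Gamma(k_t^l,\phi_t)\in O\},$$
where $s_1,s_2\in[0,1]$ are rational and $O$ is in the base.

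For $M\in\mathbb N$, let $\mathcal B=\mathcal B(\phi,l,T,M)$ consist of those $f$ for which there are $\alpha,\beta$ satisfying (1) and two minimizers whose difference $\nu=\rho-\rho'$ satisfies
$$\langle\nu_t,\phi_t\rangle=0\ \text{ a.e. on }[0,1],\qquad r(t):=\langle\nu_t,\Gamma(k_t^l,\phi_t)\rangle\ge\frac1M\ \text{ a.e. on }T.\tag{13}$$
Let $\mathcal N$ be the union of the closures of these countably many sets.

### 5.2 Uniqueness outside $\mathcal N$

Let $f\notin\mathcal N$ and $\alpha,\beta>0$, and let $\nu$ be a difference of minimizers. By (4), $\langle\nu_t,k_t^l\rangle=0$ a.e. for each $l$.

Suppose that $\langle\nu_t,\phi_t\rangle=0$ a.e., but that the function $r$ in (13) is not a.e. zero. Exchanging the minimizers if necessary, we may assume that $\{r>0\}$ has positive measure.

The map $(t,\varphi)\mapsto\langle\nu_t,\varphi\rangle$ is continuous on $[0,1]\times C(\overline\Omega)$. Therefore $\{r>0\}$ is covered, up to a null set, by sets $T$ as above on each of which $r$ has a positive lower bound. For one such $T$ and large $M$, we get $f\in\mathcal B(\phi,l,T,M)$, a contradiction.

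By induction, $\langle\nu_t,\phi_t\rangle=0$ a.e. for every $\phi\in\Phi$. This proves part 2.

Under (B), it follows that $\rho=\rho'$. For fixed $\rho$, the energy $B$ is strictly convex in $(v,g)\in L^2(\rho)$, so the two triples coincide. By [1, Theorem 4.7], every subsequence of minimizers for $f^n\to f$ has a further subsequence converging, in the stated sense, to a minimizer for $f$. Uniqueness gives convergence of the whole sequence. This proves part 3.

### 5.3 Exceptional data avoid certain bursts

Fix $\mathcal B=\mathcal B(\phi,l,T,M)$, and write $k=k^l$ and $q=q^l$. Constants may now also depend on $\phi$ and $l$. Put $\|f\|_I^2=\int_I\|f_t\|^2dt$.

**Proposition 7.** There are $\varepsilon_0,C_*>0$ with the following property. For every $L\ge1$ and every interval $I$ with $|I\setminus T|\le\varepsilon_0|I|$, there is $w_I\in\mathcal H$ such that
$$\|w_I\|\le C_*L|I|^{1/2},\qquad\|f-w_I\|_I\ge L|I|^{1/2}\quad\text{for all }f\in\overline{\mathcal B}.$$

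**Proof.** The domain is Lipschitz, so Stein's linear extension operator is bounded on every $W^{s,\infty}(\Omega)$ [14, Ch. VI]. Extend $\phi_t$, multiply by a fixed cutoff, and expand in a real Fourier series on a large cube, ordered by increasing frequency. The uniform smoothness of $\phi_t$ gives
$$\phi_t=\sum_ja_j(t)E_j,\qquad\|E_j\|_{C^2}\le1,\qquad\sum_jj^4\|a_j\|_{L^\infty}<\infty .$$
Take $\psi_n$ from Lemma 6 on $I'$, extended by zero. These functions are bounded, and their primitives tend uniformly to zero. Approximating $k$ by step functions in $L^1(I;C^2)$ therefore shows that $[\psi_nk]_I\to0$.

Set $w=R\psi_nq$, with $R$ and $n$ to be chosen. Suppose that some $f\in\mathcal B$ satisfies $\|f-w\|_I<L|I|^{1/2}$, and take $\alpha,\beta,\nu$ as in (13). By (5), the common potential of the two minimizers splits as
$$W=W^0-\frac R\alpha\psi_nk,\qquad\int_I\|W_t^0\|_{C^2}\,dt\le CL|I| .\tag{14}$$
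In particular, $[W]_I\le CL|I|+MR[\psi_nk]_I$.

Put $y_j=\langle\nu_t,E_j\rangle$. By (13), $\sum a_jy_j=0$ a.e. Proposition 5, applied to both minimizers, gives $\|y_j\|_{H^2}\le C$ and
$$\Big|\sum_ja_j\ddot y_j-\langle\nu_t,\Gamma(W_t,\phi_t)\rangle\Big|\le C(\Lambda+\Lambda').$$
Multiply by $\psi_n$ and integrate over $I'$. Lemma 6 and the bounds on $\Lambda,\Lambda'$ give
$$\Big|\int\psi_n\langle\nu_t,\Gamma(W_t,\phi_t)\rangle\,dt\Big|\le C\varepsilon_n+C(|I|+[W]_I).$$
Substituting (14), we find
$$\frac R\alpha\int\psi_n^2\,r\,dt\le C_1L|I|+C\varepsilon_n+CR[\psi_nk]_I.\tag{15}$$
Here $C_1$ and $C$ are independent of $I,L,R,n$ and $f$.

On the other hand, $|r|\le C$, $r\ge1/M$ on $T$, and $\int\psi_n^2\ge|I|/8$. For sufficiently small $\varepsilon_0$,
$$\int\psi_n^2\,r\,dt\ge\frac{|I|}{8M}-C|I\setminus T|\ge\frac{|I|}{16M}.$$
Take $R=C_*L$ with $C_*=32M^2C_1$. The left side of (15) is then at least $2C_1L|I|$. Choose $n$ so large that the last two terms of (15) sum to less than $C_1L|I|$. This choice does not depend on $f$, and it yields a contradiction.

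Thus $w_I=w$ has the required property on $\mathcal B$, and by continuity on $\overline{\mathcal B}$. ∎

### 5.4 The size of $\mathcal N$

Divide $[0,1]$ into $N$ equal intervals. Call an interval $I$ of this partition *good* if $|I\setminus T|\le\varepsilon_0|I|$. The cell averages of $1_T$ converge to $1_T$ in $L^1$, so for large $N$ there are at least $|T|N/2$ good intervals.

Let $\|f\|\le M+1$. At most $4(M+1)^2N/L^2$ intervals satisfy $\|f\|_I>\frac L2N^{-1/2}$. For every other good interval, Proposition 7 shows that
$$\text{the open ball of radius }\tfrac L2N^{-1/2}\text{ about }f+w_I\text{ misses }\overline{\mathcal B}.\tag{16}$$
Hence (16) fails for a fraction at most $8(M+1)^2/(|T|L^2)$ of the good intervals.

Fix $L$ so that this fraction is less than $1$. Since $\|w_I\|\le C_*LN^{-1/2}$ and every large $N$ is allowed, $\overline{\mathcal B}$ is porous.

Next let $0<\eta<1$. Choose $L$ so that the fraction is at most $\eta$, and then choose $N$ large with $C_*LN^{-1/2}\le\eta$. For a uniformly chosen good interval $I$,
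$$\|w_I\|\le\eta,\qquad\sup_{f\in\mathcal H}\mathbb P(f+w_I\in\overline{\mathcal B})\le\eta.\tag{17}$$
Indeed, if $\|f\|>M+1$, the event is empty.

List the sets $\mathcal B$ as $\mathcal B_1,\mathcal B_2,\dots$, repeating each infinitely often. We may assume $\varepsilon<1$. Take independent, finitely valued $\omega_j$ satisfying (17) for $\mathcal B_j$ with $\eta=\varepsilon2^{-j}$.

The sum $\omega=\sum_j\omega_j$ takes values in a compact set and has norm at most $\varepsilon$. Conditioning on all $\omega_i$ with $i\ne j$ gives $\mathbb P(f+\omega\in\overline{\mathcal B_j})\le2^{-j}$ for every $f$. Each set occurs infinitely often, so each of these probabilities is zero. This proves part 1 and completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

Write $e_\xi(x)=e^{i\xi\cdot x}$. Up to a constant factor,
$$K_tq=\operatorname{Re}\sum_j\int c_je_{-\xi}\,\overline{q_j(\xi)}\,d\sigma_t(\xi).$$
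Differentiating under the integral gives (S).

Fix $t$. Let $\overline V$ and $\overline{\mathcal A}$ be the closures in $C^\infty(\overline\Omega;\mathbb C)$ of the complex spans of $V_t$ and $\mathcal A_t$. Extend $\Gamma$ bilinearly, so that $\Gamma(\overline V,\overline{\mathcal A})\subset\overline{\mathcal A}$. It suffices to prove that $\overline{\mathcal A}$ is dense in $C(\overline\Omega;\mathbb C)$.

Concentrating $q$ near $\xi\in S_t$ shows that $c_je_{-\xi}$ and its conjugate belong to $\overline V$. We will also use
$$\Gamma(e_\xi,e_\eta)=(\kappa-\xi\cdot\eta)\,e_{\xi+\eta}.\tag{18}$$

**(a)** Let $\mathcal U$ consist of the functions $c_je_{-\xi_0}$ and their conjugates. For $a\in\mathcal U$, we have $ae_{s\theta}\in\overline V$ for $s$ in an interval. By analyticity and Hahn–Banach, this holds for all real $s$.

Suppose that $\psi e_{s\theta}\in\overline{\mathcal A}$ for all $s$. For fixed $s$ and $a\in\mathcal U$, the map
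$$\tau\mapsto\Gamma\big(ae_{\tau\theta},\psi e_{(s-\tau)\theta}\big)$$
is a quadratic polynomial with values in $\overline{\mathcal A}$. Its coefficient of $\tau^2$ is $|\theta|^2a\psi e_{s\theta}$, which therefore lies in $\overline{\mathcal A}$.

By induction, $\overline{\mathcal A}$ contains the self-adjoint algebra generated by the functions $ae_{s\theta}$. The hypotheses say that this algebra separates points and vanishes nowhere. Stone–Weierstrass gives density.

**(b)** Write a nonzero element of $\mathbb Z\Xi$ as a shortest sum of elements of $\pm\Xi$. Its partial sums are nonzero, so (18) and nonresonance put its exponential in $\overline{\mathcal A}$. Also $\Gamma(e_\xi,e_{-\xi})=\kappa+|\xi|^2>0$. Thus $\overline{\mathcal A}$ contains the self-adjoint unital algebra spanned by $\{e_\eta:\eta\in\mathbb Z\Xi\}$. This algebra separates points because there is no aliasing.

**(c)** Let $0\neq\xi\in S_t$, and let $\mathcal P_n$ be the polynomials of degree at most $n$. Then $\mathcal P_1e_{\pm\xi}\subset\overline V$. For polynomials $a$ and $p$,
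$$\Gamma(ae_\zeta,pe_\eta)=\big((\kappa-\zeta\cdot\eta)\,ap+\text{terms of lower degree}\big)e_{\zeta+\eta}.$$
Suppose $\zeta=\pm\xi$ and $\zeta\cdot\eta\ne\kappa$. Induction on the degree shows that $\mathcal P_ne_\eta\subset\overline{\mathcal A}$ implies $\mathcal P_{n+1}e_{\eta+\zeta}\subset\overline{\mathcal A}$.

Repeat the frequency cycle $\xi\to0\to\xi$ if $\kappa>0$, and $\xi\to2\xi\to\xi$ if $\kappa=0$. This puts every polynomial multiple of $e_\xi$ in $\overline{\mathcal A}$, and these are dense.

**(d)** Let the two directions be $\theta,\theta'$. The polynomial $\kappa-ss'\,\theta\cdot\theta'$ in $(s,s')$ is not identically zero. By (18), $\overline{\mathcal A}$ contains $e_\eta$ for a nonempty open set of $\eta$. A measure annihilating these functions has an analytic Fourier transform that vanishes on an open set, so the measure is zero. ∎

## 7. Proof of Theorem 3

**(a)** Choose $q$ with $Kq=1$, and a nonzero measure $\nu=\nu^+-\nu^-$ with $K^*\nu=0$. Put $f=K^*\nu^++\beta q$. Both static triples $(dt\otimes\nu^\pm,0,0)$ have $W=0$. Both are minimizers by (3).

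**(b)** Let $x_0,x_1\in\Omega$ be aliased. The vector $a(x)=K^*\delta_x$ has constant norm $a_0>0$. Put $f^0=(1+\beta/a_0^2)\,a(x_0)$. The static measure $\delta_{x_0}$ has potential
$$W^0(x)=\frac{\beta}{2\alpha a_0^2}\|a(x)-a(x_0)\|^2,$$
so it is a minimizer for $f^0$ by (3). The zero set $Z$ of $W^0$ consists of $x_0$ and its aliases in $\overline\Omega$.

Fix $\varepsilon>0$ so that the closed balls of radius $2\varepsilon$ about $x_0$ and $x_1$ are disjoint and lie in $\Omega$. Fix a finite $\varepsilon$-net of $Z$ contained in $Z$.

Let $f$ be close to $f^0$, and let $u$ be a minimizer for $f$. By (4), $u\ne0$ and $\int\|W_t-W^0\|_\infty\,dt\le C\|f-f^0\|$. By Lemma 4, each nonzero particle of zero action satisfies
$$\int_0^1\big(|\dot\gamma|^2+W^0(\gamma)\big)\,dt\le C\|f-f^0\|.$$
If $\|f-f^0\|$ is small enough, each such path therefore stays within $2\varepsilon$ of one point $z$ of the net. Choose the first such point.

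For $i=0,1$, translate each particle of $u$ by $x_i-z$ and superpose. This preserves the masses and the measurements. It does not increase $B$, since $B$ is a supremum of linear functionals [1, Definition 2.5] and $B(u)$ is the integral of the particle energies. We obtain two nonzero minimizers supported in disjoint balls.

If $\#\Xi<d$, any two points whose difference is orthogonal to $\Xi$ are aliased, and $\Omega$ contains such a pair.

**(c)** Take $x_0\in\Omega$ and $q$ with $Kq=1$, and put $f^0=K^*\delta_{x_0}+\beta q$. As in (a), the static measure $\delta_{x_0}$ is a minimizer for $f^0$.

Let $u$ be a minimizer for $f$ near $f^0$. By (4), its constant mass $m$ is near $1$, and its barycentre $\bar\gamma$ is near $x_0$ in $L^2$. Jensen's inequality gives
$$\frac m2\int_0^1|\dot{\bar\gamma}|^2\,dt\le B(u)\le C .$$
So $\bar\gamma$ is uniformly near $x_0$. For every small $z\in\mathbb R^d$, the curve $\frac m2(\delta_{\bar\gamma+z}+\delta_{\bar\gamma-z})$ is admissible. It has the same mass and measurements as $u$, and no larger energy. All these curves are therefore minimizers. ∎
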